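# A short proof of global well-posedness and decay for the energy-critical complex Ginzburg–Landau equation on any open set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Guo, Zheng and Zheng used concentration-compactness to prove global well-posedness and decay in $\dot H^1$ for the defocusing energy-critical complex Ginzburg–Landau equation outside a strictly convex obstacle, in dimensions 3, 4 and 5. We give a proof in four short steps: a Galerkin approximation, one test function, Gronwall's inequality, and convexity of the energy. It uses no local well-posedness theory and no estimate for the linear flow. It applies to every open subset of $\mathbb R^N$, for every $N\ge3$.

## 1. Introduction

Let $N\ge3$, let $\Omega\subset\mathbb R^N$ be a nonempty open set, and let $\operatorname{Re}z>0$. Put
$$p=\frac{N+2}{N-2},\qquad f(u)=|u|^{p-1}u,\qquad Q=(0,\infty)\times\Omega .$$
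We study
$$u_t=z\big(\Delta u-f(u)\big)\ \text{ in }Q,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}$$

Write $(u,v)=\int_\Omega u\bar v$, and let $\|\cdot\|$ be the $L^2(\Omega)$ norm. The energy space $V=\dot H^1_D(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\phi\|=\|(-\Delta_\Omega)^{1/2}\phi\|$. Sobolev's inequality gives $V\subset L^{p+1}(\Omega)$, but in general $V\not\subset L^2(\Omega)$. For $u,\phi\in V$ set
$$E(u)=\frac12\|\nabla u\|^2+\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad B(u,\phi)=(\nabla u,\nabla\phi)+(f(u),\phi).$$

A *weak solution* on $[0,T]$ is a weakly continuous map $u:[0,T]\to V$ such that
$$(u(t)-u_0,\phi)=-z\int_0^tB(u(s),\phi)\,ds\qquad\text{for all }t\in[0,T],\ \phi\in C_c^\infty(\Omega). \tag{2}$$
This includes every distributional solution in $C([0,T];V)$. No energy inequality or space-time bound is assumed.

**Theorem.** *For every $u_0\in V$, problem (1) has a solution $u\in C([0,\infty);V)$ with the following properties.*

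*(a) The functions $u_t$, $\Delta u$ and $f(u)$ belong to $L^2(Q)$, and*
$$\iint_Q|u|^{\frac{2(N+2)}{N-2}}\,dx\,dt\le\frac{E(u_0)}{\operatorname{Re}z}.$$

*(b) Every weak solution with datum $u_0$, on any interval $[0,T]$, coincides with $u$.*

*(c) $\|\nabla u(t)\|\to0$ as $t\to\infty$.*

The main theorem of Cheng, Guo, Zheng and Zheng [1] is global existence, uniqueness and (c), for $N\in\{3,4,5\}$ and $\Omega$ the exterior of a smooth compact strictly convex obstacle. It is a special case of the theorem above.

### Previous results

On $\mathbb R^N$, Huang and Wang [2] proved global well-posedness at the critical exponent by induction on energy.

The proof in [1] follows the work of Killip, Visan and Zhang [3] on the Schrödinger equation. It uses heat kernel bounds, Strichartz estimates, Littlewood–Paley theory, a stability theorem, a profile decomposition with four geometric cases, and a Morawetz inequality.

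The closest recent work is that of Cheng, Lyu, Sun and Zheng [4]. They use energy dissipation to prove global well-posedness for $H^1$ data on three-dimensional manifolds. In the noncompact case, their well-posedness theory and space-time bound rest on complex heat kernel and Strichartz estimates. Their decay proof uses the mass identity, which requires $u_0\in L^2$.

For $\dot H^1$ data, Gustafson and Roxanas [5] proved decay for the focusing critical heat equation on $\mathbb R^4$ below the ground state. They use small-data theory, a frequency splitting of the datum, and heat kernel estimates.

There is also a classical theory, based on compactness and monotone operators, for the equation with two independent complex coefficients [6–9]. For example, [9, Theorem 1] gives global solutions with $u_t,\Delta u,f(u)\in L^2((0,T)\times\Omega)$ for $H^1_0$ data in suitable uniformly $C^2$ domains. That theorem does not assert uniqueness or decay.

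### What is new

The contribution is a complete elementary proof of the theorem of [1]. Two points let it dispense with both the linear theory and the assumption $u_0\in L^2$.

* Only *differences* are measured in $L^2$. The differences $u(t)-u(s)$, and the difference of two solutions with the same datum, lie in $L^2$ even when $u_0$ does not.
* A single convexity inequality, (9) below, gives both strong continuity and decay. These follow from the divergence of $\int ds/s$ at $0$ and at $\infty$, respectively.

Compared with [1], the proof also removes every assumption on the domain and the restriction $N\le5$. It gives uniqueness among all weak solutions, and an explicit bound on the critical norm.

The individual devices are classical. Galerkin approximation and $L^2$ estimates for differences are standard for this equation; compare [6, 7]. Step 2 is the usual test-function argument for monotone nonlinearities, as in Brezis and Strauss [10], and the positivity behind it is also central to [8, 9]. Step 4 starts from the subgradient inequality familiar from convex gradient flows [11]. No result of [1]–[11] is used in the proof.

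The proof occupies Sections 2 and 3. Section 4, which is not needed for the theorem, checks the Duhamel formulation and proves Lipschitz dependence on the data.

## 2. Preliminaries

The theorem is invariant under rescaling of time, so we assume $|z|=1$ and write $a=\operatorname{Re}z$. Constants $C$ depend only on $N$ and $a$.

Besides the inequalities of Hölder, Young, Sobolev and Gronwall, we use Rellich's theorem and two textbook facts.

* *Chain rule.* Let $F:\mathbb R^2\to\mathbb R^2$ be $C^1$ with bounded derivative and $F(0)=0$. If $v\in V$, then $F(v)\in V$ and $\nabla F(v)=DF(v)\nabla v$.
* *Lions–Magenes lemma* [12, Ch. III, Lemma 1.2]. If $w\in L^2(0,T;H^1_0)$ and $w_t\in L^2(0,T;H^{-1})$, then $w\in C([0,T];L^2)$, and $\|w\|^2$ is absolutely continuous with derivative $2\operatorname{Re}\langle w_t,w\rangle$.

The functional $E$ is convex and $C^1$ on $V$, with derivative $\operatorname{Re}B(u,\cdot)$. Moreover,
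$$|B(u,\phi)|\le C\big(\|\nabla u\|+\|\nabla u\|^p\big)\|\nabla\phi\|. \tag{3}$$
If $v_n\rightharpoonup v$ in $V$, Rellich's theorem gives $v_n\to v$ in $L^p_{\rm loc}$, so $f(v_n)\to f(v)$ in $L^1_{\rm loc}$. Thus
$$v_n\rightharpoonup v\ \text{ in }V\quad\Longrightarrow\quad B(v_n,\phi)\to B(v,\phi)\quad\text{for all }\phi\in C_c^\infty(\Omega). \tag{4}$$

**Lemma.** *Let $w\in V$.*

*(i) If $w\in L^2$, then $w\in H^1_0(\Omega)$.*

*(ii) If $|(w,\phi)|\le M\|\nabla\phi\|$ for all $\phi\in C_c^\infty(\Omega)$, then $w\in L^2$ and $\|w\|^2\le CM\|\nabla w\|$.*

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and let $\chi_R=\chi(\cdot/R)$. For $\phi\in V$,
$$\|\nabla(\chi_R\phi)\|\le\|\nabla\phi\|+\|\nabla\chi_R\|_N\|\phi\|_{p+1}\le C\|\nabla\phi\|,$$
uniformly in $R$. Take $\phi_n\in C_c^\infty(\Omega)$ converging to $w$ in $V$. Then $\chi_R\phi_n\to\chi_Rw$ in $H^1$, so $\chi_Rw\in H^1_0$. If $w\in L^2$, then $\chi_Rw\to w$ in $H^1$ as $R\to\infty$, which proves (i).

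For (ii), test with $\chi_R\phi_n$ and let $n\to\infty$ to get $\int\chi_R|w|^2\le CM\|\nabla w\|$. Then let $R\to\infty$. ∎

## 3. Proof of the theorem

### Step 1. A global weak solution

Choose $\phi_1,\phi_2,\ldots\in C_c^\infty(\Omega)$ dense in $H^1_0$, and hence in $V$. Let $V_n$ be the complex span of $\phi_1,\dots,\phi_n$. Solve the ordinary differential equation in $V_n$
$$\bar z\,(\partial_tu_n,\phi)=-B(u_n,\phi)\qquad\text{for all }\phi\in V_n,$$
with data $u_n(0)\in V_n$ converging to $u_0$ in $V$. Taking $\phi=\partial_tu_n$ and real parts gives
$$E(u_n(t))+a\int_0^t\|\partial_tu_n\|^2\,ds=E(u_n(0)).$$
So each $u_n$ is global, $u_n(t)$ is bounded in $V$ uniformly in $n$ and $t$, and along a subsequence $\partial_tu_n\rightharpoonup g$ in $L^2(Q)$.

Define $u(t)=u_0+\int_0^tg(s)\,ds$, so that $u_t=g$. For every $t$, the sequence $u_n(t)$ converges to $u(t)$ in distributions. Since it is bounded in $V$, it converges weakly in $V$. With $K=\|u_t\|_{L^2(Q)}$, lower semicontinuity and Cauchy–Schwarz give
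$$E(u(t))\le E(u_0),\qquad aK^2\le E(u_0),\qquad \|u(t)-u(s)\|\le K|t-s|^{1/2}. \tag{5}$$
The first and third bounds show that $u$ is weakly continuous in $V$.

By (3), (4) and dominated convergence, (2) holds for each $\phi_j$. By density it holds for all $\phi\in H^1_0$, so $u$ is a weak solution.

Differentiate (2) for the countably many $\phi_j$ and use density again. This gives a set $G\subset(0,\infty)$ of full measure such that
$$B(u(t),\phi)=-\bar z\,(u_t(t),\phi)\qquad\text{for all }t\in G,\ \phi\in H^1_0=V\cap L^2. \tag{6}$$

### Step 2. The critical bound

For $\varepsilon>0$ let
$$m_\varepsilon(r)=\frac{r^{p-1}}{1+\varepsilon r^{p-1}},\qquad f_\varepsilon(\xi)=m_\varepsilon(|\xi|)\,\xi .$$
The map $f_\varepsilon$ is $C^1$ on $\mathbb C=\mathbb R^2$. Its Jacobian is symmetric, with eigenvalues $m_\varepsilon$ and $m_\varepsilon+rm_\varepsilon'$ at $r=|\xi|$. These lie in $[0,p/\varepsilon]$, because $0\le rm'_\varepsilon\le(p-1)m_\varepsilon$.

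Fix $t\in G$. By the chain rule, $f_\varepsilon(u)\in V$ and $\operatorname{Re}(\nabla u,\nabla f_\varepsilon(u))\ge0$. Also $|f_\varepsilon(u)|^2\le\varepsilon^{-1}|u|^{p+1}$, so $f_\varepsilon(u)\in L^2$. We may therefore use it in (6):
$$\|f_\varepsilon(u)\|^2\le\operatorname{Re}(f(u),f_\varepsilon(u))\le\operatorname{Re}B(u,f_\varepsilon(u))\le\|u_t\|\,\|f_\varepsilon(u)\|.$$
Thus $\|f_\varepsilon(u)\|\le\|u_t\|$. Letting $\varepsilon\downarrow0$ and integrating in time gives
$$\iint_Q|u|^{2p}=\int_0^\infty\|f(u)\|^2\,dt\le K^2\le\frac{E(u_0)}a. \tag{7}$$
Hence also $\Delta u=\bar zu_t+f(u)\in L^2(Q)$. This proves (a).

### Step 3. Uniqueness

We first note that
$$\operatorname{Re}\big[z\,(f(\xi+\eta)-f(\xi))\,\bar\eta\big]\ge-C|\xi|^{p-1}|\eta|^2\qquad\text{for all }\xi,\eta\in\mathbb C. \tag{8}$$
By homogeneity we may take $|\eta|=1$. The left side equals $a>0$ at $\xi=0$, so by uniform continuity it is positive for $|\xi|\le\delta$, for some $\delta>0$. For $|\xi|\ge\delta$, its modulus is at most $p(|\xi|+1)^{p-1}\le C|\xi|^{p-1}$. This proves (8).

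Let $v$ be any weak solution on $[0,T]$ with datum $u_0$, and put $w=v-u$. Both solutions are bounded in $V$, so (2) and (3) give $|(w(t),\phi)|\le M\|\nabla\phi\|$ with $M$ independent of $t$. By the Lemma, $w$ is bounded in $H^1_0$. By (2) and (3), $w_t$ is bounded in $H^{-1}$. The Lions–Magenes lemma and (8) now give
$$\frac12\frac d{dt}\|w\|^2+a\|\nabla w\|^2\le C\int_\Omega|u|^{p-1}|w|^2 .$$

Since $|u|^{p-1}|w|^2=(|u|^p|w|)^{1-1/p}(|w|^{p+1})^{1/p}$, the inequalities of Hölder, Sobolev and Young bound the right side by
$$C\big(\|f(u)\|\,\|w\|\big)^{1-\frac1p}\|\nabla w\|^{1+\frac1p}\le a\|\nabla w\|^2+C\|f(u)\|^2\|w\|^2 .$$
By (7), $\|f(u)\|^2$ is integrable in time. Since $w(0)=0$, Gronwall's inequality gives $w=0$. This proves (b).

### Step 4. Continuity and decay

Put $e(t)=E(u(t))$. For each $s\ge0$, the map $u(s+\cdot)$ is a weak solution with datum $u(s)$. By Step 3 it is the solution that Step 1 constructs from this datum. So (5) shows that $e$ is nonincreasing.

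Let $s\in G$, and let $v\in V$ satisfy $u(s)-v\in L^2$. Convexity of $E$ and (6) give
$$e(s)\le E(v)+\operatorname{Re}B\big(u(s),u(s)-v\big)\le E(v)+\|u_t(s)\|\,\|u(s)-v\|. \tag{9}$$

*Continuity.* Fix $t>0$. The function $\|u_t(s)\|^2$ is integrable, whereas $1/(t-s)$ is not integrable near $t$. So there are $s_j\in G$ with $s_j\uparrow t$ and $\sqrt{t-s_j}\,\|u_t(s_j)\|\to0$. Take $v=u(t)$ in (9) and use (5):
$$e(s_j)\le e(t)+K\sqrt{t-s_j}\,\|u_t(s_j)\|\longrightarrow e(t).$$
As $e$ is nonincreasing, it follows that $\limsup_{s\to t}e(s)\le e(t)$. At $t=0$ this holds by monotonicity alone.

Now $u(s)\rightharpoonup u(t)$ in $V$ as $s\to t$, and the $L^{p+1}$ norm is weakly lower semicontinuous. Hence $\limsup_{s\to t}\|\nabla u(s)\|\le\|\nabla u(t)\|$, and the convergence in the Hilbert space $V$ is strong. Thus $u\in C([0,\infty);V)$.

*Decay.* In the same way, since $1/s$ is not integrable at infinity, there are $s_j\in G$ with $s_j\to\infty$ and $\sqrt{s_j}\,\|u_t(s_j)\|\to0$. Fix $\psi\in C_c^\infty(\Omega)$, take $v=u_0-\psi$ in (9), and use (5):
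$$e(s_j)\le E(u_0-\psi)+\|u_t(s_j)\|\big(K\sqrt{s_j}+\|\psi\|\big)\longrightarrow E(u_0-\psi).$$
Hence $\lim_{t\to\infty}e(t)\le E(u_0-\psi)$. Letting $\psi\to u_0$ in $V$ shows that the limit is $0$. Since $\|\nabla u(t)\|^2\le2e(t)$, this proves (c) and completes the proof of the theorem. ∎

## 4. Complements

### 4.1. Agreement with the Duhamel formulation

The paper [1] works with the solutions given by a Strichartz-based local theory. We check that existence and uniqueness hold in that formulation too.

Let $A=-\Delta_\Omega$ be the Dirichlet Laplacian, with form domain $H^1_0$. The semigroup $S(t)=e^{-tzA}$ contracts both $\|\phi\|$ and $\|\nabla\phi\|=\|A^{1/2}\phi\|$, so it extends from $H_0^1$ to $V$. A *mild solution* is a function $v\in C([0,T];V)\cap L^{2p}((0,T)\times\Omega)$ such that
$$v(t)=S(t)u_0-z\int_0^tS(t-s)f(v(s))\,ds. \tag{10}$$

For $\phi\in C_c^\infty(\Omega)$ we have $\frac d{dt}(S(t)h,\phi)=z(S(t)h,\Delta\phi)$ when $h\in L^2$, and by density also when $h\in V$. So every mild solution satisfies (2), and equals $u$ by part (b).

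Conversely, fix $t$ and $\phi\in C_c^\infty(\Omega)$, and put $\phi_s=S(t-s)^*\phi$. The function $y=u-u_0$ takes values in $H^1_0$ and is absolutely continuous in $L^2$. By (6), for almost every $s\in(0,t)$,
$$\frac d{ds}(y(s),\phi_s)=-zB(u(s),\phi_s)+z(\nabla y(s),\nabla\phi_s)=-z(\nabla u_0,\nabla\phi_s)-z(f(u(s)),\phi_s).$$
The first term on the right integrates over $(0,t)$ to $(S(t)u_0-u_0,\phi)$. This is immediate for $u_0\in H^1_0$, and follows for $u_0\in V$ by density. Hence $u$ satisfies (10).

Finally, $A^{1/2}$ extends to an isometry from $V$ into $L^2$. For almost every $t$ we have $(A^{1/2}u,A^{1/2}\phi)=-(\Delta u,\phi)$ for all $\phi\in H^1_0$. Self-adjointness gives $A^{1/2}u\in H^1_0$ and $\|\nabla A^{1/2}u\|=\|\Delta u\|$. By (a) and Sobolev's inequality,
$$A^{1/2}u\in L^\infty_tL^2_x\cap L^2_tL^{2N/(N-2)}_x(Q).$$
So $u$ belongs, globally in time, to the Strichartz space $\dot S^1$ of [1].

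### 4.2. Lipschitz dependence on the data

**Proposition.** *The solutions $u,v$ with data $u_0,v_0\in V$ satisfy*
$$\sup_{t\ge0}\|\nabla(u-v)(t)\|\le e^{C(E(u_0)+E(v_0))}\,\|\nabla(u_0-v_0)\|,$$
*where $C$ depends only on $N$ and $\arg z$.*

*Proof.* We first show that every $w\in V$ with $\Delta w\in L^2$ satisfies
$$\|w\|_{2p}^p\le C\|\nabla w\|^{p-1}\|\Delta w\|. \tag{11}$$
Put $m=m_\varepsilon(|w|)$. As in Step 2, $mw\in H^1_0$, and the chain rule gives
$$|\nabla(m^{1/2}w)|^2\le Cm|\nabla w|^2,\qquad \int_\Omega m|\nabla w|^2\le\operatorname{Re}(\nabla w,\nabla(mw))\le\|\Delta w\|\,\|mw\|.$$
Since $m\le|w|^{p-1}$, the inequalities of Hölder and Sobolev yield
$$\|mw\|^2\le\|m\|_{N/2}\,\|m^{1/2}w\|_{p+1}^2\le C\|\nabla w\|^{p-1}\|\Delta w\|\,\|mw\|.$$
Cancel $\|mw\|$ and let $\varepsilon\downarrow0$ to obtain (11).

Now take $w=u-v$. For $h>0$ we have $w(t+h)-w(t)\in H^1_0$, so for almost every $t$,
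$$\|\nabla w(t+h)\|^2-\|\nabla w(t)\|^2=-\operatorname{Re}\big(\Delta w(t+h)+\Delta w(t),\,w(t+h)-w(t)\big).$$
Divide by $h$ and let $h\downarrow0$. Since $w_t,\Delta w\in L^2(Q)$, the right side converges in $L^1(0,\infty)$. So the continuous function $\|\nabla w\|^2$ is absolutely continuous, and
$$\frac12\frac d{dt}\|\nabla w\|^2=-\operatorname{Re}(\Delta w,w_t)\le-a\|\Delta w\|^2+\|\Delta w\|\,\|f(u)-f(v)\|.$$

Let $\rho=\|f(u)\|+\|f(v)\|$. Hölder's inequality gives $\|f(u)-f(v)\|\le C\rho^{1-1/p}\|w\|_{2p}$. By (11) and Young's inequality,
$$\|\Delta w\|\,\|f(u)-f(v)\|\le C\big(\rho\,\|\nabla w\|\big)^{1-\frac1p}\|\Delta w\|^{1+\frac1p}\le a\|\Delta w\|^2+C\rho^2\|\nabla w\|^2 .$$
Gronwall's inequality and (7) finish the proof. ∎
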